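\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tpsi}{\widetilde{\psi}}

\begin{document}

\title{Almost sure growth of branching diffusions in inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of particles of a branching diffusion in a given
region. The branching rate is any locally bounded function for which
the principal eigenvalue $\lambda_0$ is positive and finite. We show
that the number of particles divided by $e^{\lambda_0 t}$ always
converges almost surely, and give a necessary and sufficient condition
for the limit to be non-trivial. No spectral gap, moment condition or
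bound on the spread of the population is assumed. For Brownian
particles and a bounded rate, we also describe the limiting density
profiles when the growth is not purely exponential, and show that there
may be more than one.
\end{abstract}

\section{Introduction}

Let particles move independently in a domain $D\subseteq\R^d$ according
to a diffusion with generator $A$, and let a particle located at $x$
produce a copy of itself at the rate $v(x)\geq0$. The number $n_t(U)$
of particles in a region $U$ at time $t$ is governed by the operator
\[
L=A+v
\]
and its generalized principal eigenvalue $\lambda_0$. We are concerned
with the super-critical case $0<\lambda_0<\infty$.

For $A=\frac12\Delta$ and a continuous compactly supported $v$, Koralov
\cite[Theorem~4.4]{K} proved that $e^{-\lambda_0t}n_t(U)$ converges in
distribution. For such $v$, almost sure convergence is known as well,
even for moving regions \cite{KM}; see \cite{HK} for regions near the
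front. Strong laws for more general media go back to Watanabe \cite{W}
and Asmussen and Hering \cite{AH}. Chen and Shiozawa \cite{CS} and
Chen, Ren and Yang \cite{CRY} treat symmetric motions under a spectral
gap assumption. (They also allow jumps and singular rates, which we do
not consider.)

The closest result for diffusions is due to Engl\"ander, Harris and
Kyprianou \cite{EHK}; see also \cite{EKW}. They ask whether
$e^{-\lambda_0t}n_t(U)$ converges almost surely, and what the limit is.
They answer this when $L$ is product-critical, that is, when
$L-\lambda_0$ is critical and the ground states $\psi$ and $\tpsi$ of
this operator and its adjoint can be normalized by $\int\psi\tpsi=1$.
They make two further assumptions. One is that
$\int(1+v)\psi^p\tpsi<\infty$ for some $p>1$. The other relates the
spread of the population to the rate at which its mean converges.

The situation in discrete time is similar. Bansaye, Berah and Cloez
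\cite{BBC} need a rate of convergence of the mean and an $L\log L$
condition. For countably many types and a positive recurrent mean
matrix, Andr\'e and Duchamps \cite{AD} prove convergence in
probability. They obtain almost sure convergence under an additional
variance or entropy condition, and leave the general case open.

We will prove that no additional assumptions are needed. For every
locally bounded $v$ with $0<\lambda_0<\infty$, almost surely
\begin{equation}\label{main}
\lim_{t\to\infty}e^{-\lambda_0t}n_t(U)=W\int_U\tpsi(y)dy
\end{equation}
for all relatively compact $U$ with boundary of measure zero
(Theorem~\ref{tmain}). Here $W$ is the limit of the additive
supermartingale, and the right hand side is read as zero if $L$ is not
product-critical. In the product-critical case (\ref{main}) extends to
unbounded regions (Theorem~\ref{tunb}), in a form that contains the
theorem of \cite{K}. In this case we also find a necessary and
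sufficient condition for $W$ to be non-trivial (Theorem~\ref{tcrit}).
It holds whenever $\int v\psi\tpsi<\infty$, and so for all bounded $v$.
For example, if $L=\frac12\Delta+v$ in $\R^d$ with bounded $v$, the
limit in (\ref{main}) is non-trivial exactly when $\lambda_0$ is an
eigenvalue of $L$ in $L^2(\R^d)$, whether isolated or not. The
discrete-time version of (\ref{main}), Theorem~\ref{tharris}, settles
the question of \cite{AD}.

When the limit in (\ref{main}) is zero, one may hope that another
normalization produces a limiting density profile. This is so for
constant $v$ \cite{W}, and in the models of \cite{JS}, \cite{LS}. We
examine the question for $L=\frac12\Delta+v$ with an arbitrary bounded
$v$. All the limit profiles turn out to be positive solutions of
$L\varphi=\lambda_0\varphi$, so the profile converges if such a
solution is unique (Theorem~\ref{tprof}). Without uniqueness there may
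be no limit under any normalization, even a random one
(Theorem~\ref{tex}). We do not address this question for other motions
or for unbounded $v$.

The difficulty in (\ref{main}) is that, without a rate of mixing, the
errors at different times need not be summable. We avoid this by
grouping the particles according to the last time at which their
ancestral lines regenerated. The error at time $n$ is then a sum of
orthogonal terms indexed by the pairs $(k,j)$ with $k+j=n$, where $k$
is the regeneration time and $j$ is the age of the group. Each pair
belongs to only one $n$, and first moments suffice to make the squared
errors summable. This is done in Section~\ref{sdisc}, and
Sections~\ref{ssuper}--\ref{sbdd} contain the applications to
diffusions.

Several of the tools are borrowed. The regeneration is the splitting of
Nummelin and of Athreya and Ney (see \cite{Nu}); Sagitov \cite{Sa} used
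a similar grouping to study the mean kernel. The truncation is that of
\cite{AH}, counting with characteristics is as in \cite{Ne}, and the
renewal argument follows \cite{EFP}. Criteria for $W\not\equiv0$ in
terms of one distinguished particle appear in \cite{BK} and \cite{AD}.
The ergodic argument in Lemma~\ref{lint} is in the spirit of \cite{Ta},
and the binomial estimate in Lemma~\ref{lratio} adapts an idea of
Kingman and Orey \cite{KO}. The alternation between two ends in
Theorem~\ref{tex} is modeled on Kozma's example for heat kernels
\cite{Ko}.

\section{Equations on the moments and the generating functional}

Let $A=\frac12\nabla\cdot a\nabla+b\cdot\nabla$, where the entries of
$a$ and $b$ have locally H\"older continuous first derivatives in $D$,
and $a$ is symmetric and positive definite at each point. A particle is
removed when it has left every compact subset of $D$. The function
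$v\geq0$ is Borel and locally bounded. We regard a particle as
continuing its motion after it produces a copy. There are countably
many particles altogether, and we allow infinitely many of them to be
present at a finite time.

Under $\PP_x$ the process starts with one particle at $x$, whose path
is denoted by $B_t$, $t<\zeta$. Finite initial configurations are
handled by summation. Let $X_t$ be the sum of the unit masses at the
positions of the particles, so that $n_t(U)=X_t(U)$. We write $\mu(f)$
for $\int fd\mu$. The constants $C$ and $c$ are positive and may change
from one formula to the next. For Borel $f\geq0$ we have the standard
moment formulas
\begin{equation}\label{mom1}
P_tf(x):=\E_xX_t(f)=\E_x\Big[f(B_t)\exp\Big(\int_0^tv(B_r)dr\Big);\,t<\zeta\Big],
\end{equation}
\begin{equation}\label{mom2}
\E_xX_t(f)^2=P_t(f^2)(x)+2\int_0^tP_r\big(v(P_{t-r}f)^2\big)(x)dr.
\end{equation}
For $0\leq f\leq1$ put $G_tf(x)=1-\E_x\prod(1-f(z))$, where $z$ runs
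over the positions of the particles at time $t$. Clearly
$G_tf\leq P_tf$.

\begin{lemma}\label{lkpp}
If $0\leq f\leq1$ and $P_Tf(x)<\infty$, then
\[
G_Tf(x)=\E_x\Big[f(B_T)\exp\Big(\int_0^Tv(B_t)\big(1-G_{T-t}f(B_t)\big)dt\Big);\,T<\zeta\Big].
\]
\end{lemma}
\begin{proof}
Let $v$ be bounded. Conditioning on the first branching shows that
$u=G_tf$ solves the integral form of the KPP equation
$\partial_tu=Au+v(1-u)u$, $u(0)=f$. View it as a linear equation with
the bounded potential $v(1-u)$ and apply the Feynman--Kac formula.

In general, construct the processes with the rates $\min(v,m)$ by
thinning the given one. They increase with $m$, and each particle is
present for all large $m$. So their generating functionals increase to
$G_tf$. We can pass to the limit by (\ref{mom1}) and dominated
convergence.
\end{proof}

\section{Properties of the semigroup}

Let $\lambda_0$ be the infimum of those $\lambda$ for which
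$Lu=\lambda u$ has a positive solution in $D$. Solutions are taken in
$W^{2,p}_{\rm loc}$ for all $p<\infty$. We always assume that
$0<\lambda_0<\infty$. By the Harnack inequality the infimum is
attained, and we fix a positive solution $\psi$ of
$L\psi=\lambda_0\psi$.

Let $\eta_t$, $t<\widehat\zeta$, be the diffusion with the generator
$A+a\nabla\ln\psi\cdot\nabla$, and let $\widehat\PP_x$ be its law. By
the It\^o and Girsanov formulas, for each non-negative functional $F$
of the path on $[0,t]$,
\begin{equation}\label{girs}
\widehat\E_x[F(\eta);\,t<\widehat\zeta\,]=\frac{e^{-\lambda_0t}}{\psi(x)}
\E_x\Big[F(B)\psi(B_t)\exp\Big(\int_0^tv(B_r)dr\Big);\,t<\zeta\Big].
\end{equation}
Thus the transition operators of $\eta$ are
$Q_tg=e^{-\lambda_0t}\psi^{-1}P_t(\psi g)$. Since $Q_t1\leq1$,
\[
W_t=e^{-\lambda_0t}X_t(\psi)
\]
is a non-negative supermartingale. It converges almost surely along
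each sequence $t_n\uparrow\infty$. Merging two sequences shows that the
limit $W$ does not depend on the sequence.

We call $L$ {\it product-critical} if the semigroup $Q_t$ has an
invariant probability measure $\Pi$. By (\ref{mom1}), $\Pi$ has a
density, which we write as $\psi\tpsi$. This agrees with the definition
in the Introduction (see \cite[Section 4.9]{Pi}). {\it If $L$ is not
product-critical, we put $\tpsi\equiv0$.} For $L=\frac12\Delta+v$ in
$\R^d$ with bounded $v$, $\lambda_0$ is the top of the spectrum in
$L^2(\R^d)$. Such an operator is product-critical if and only if
$\lambda_0$ is an eigenvalue, and then $\tpsi=\psi/\|\psi\|_{L^2}^2$.

Next we recall the splitting construction. Let $Q$ be a sub-Markov
kernel on a measurable space $\X$. Suppose that, for a function
$s\geq0$ and a probability measure $\nu$,
\begin{equation}\label{minor}
Q(y,\cdot)\geq s(y)\nu\quad\text{for all }y\in\X,\qquad\nu(s)>0.
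\end{equation}
Define a kernel $R$ and a measure $\pi$ by
\[
R(y,\cdot)=Q(y,\cdot)-s(y)\nu,\qquad\pi=\sum_{j\geq0}\nu R^j.
\]
Then
\begin{equation}\label{split}
\sum_{j\geq0}R^js\leq1,\qquad\pi(s)\leq1,\qquad\pi Q\leq\pi,\qquad
\nu Q^l\leq\sum_{i=0}^l\nu R^i\leq\pi.
\end{equation}
Indeed, the first inequality follows by telescoping from $s\leq1-R1$,
and it implies the second. The third holds because
$\pi Q=\pi R+\pi(s)\nu$ and $\pi=\pi R+\nu$; it is an equality if
$\pi(s)=1$. The last follows by induction on $l$.

The proof of the next lemma is given in the Appendix.

\begin{lemma}\label{lsemi}
Let $\delta>0$ and $Q=Q_\delta$. There are $s$ and $\nu$ satisfying
(\ref{minor}) with the following properties.

(1) For each $x\in D$ there is $C$ such that $Q(x,\cdot)\leq C\nu Q^2$.

(2) The measure $\pi$ is finite on compact subsets of $D$.

(3) $L$ is product-critical if and only if $\pi(s)=1$ and
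$\pi(D)<\infty$. In this case $\Pi=\pi/\pi(D)$ is the only invariant
probability measure of $Q$, the lifetime of $\eta$ is infinite, and
$Q_t(x,\cdot)\leq C(x,\delta)\Pi$ for $t\geq\delta$.
\end{lemma}

\section{The discrete-time case}\label{sdisc}

In this section the types of the particles lie in a standard Borel
space $\X$. A particle $u$ has a type $x_u$ and a random life
$\omega_u$, which determines the finite or countable list of the types
of its children. Let $N_n$ be the $n$-th generation, where $N_0$
consists of one particle, possibly of random type. Let $\mathcal F_n$
be generated by the initial type and the lives in the generations
before the $n$-th. Given $\mathcal F_n$, the lives in $N_n$ are
independent, and the law of $\omega_u$ depends only on $x_u$.

Suppose that, for a number $\rho>1$ and a measurable function
$h:\X\to(0,\infty)$, the kernel
\[
Qg(y)=\frac1{\rho h(y)}\E_y\sum_{u\in N_1}h(x_u)g(x_u)
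\]
is sub-Markov. Put
\[
\mu_n=\rho^{-n}\sum_{u\in N_n}h(x_u)\delta_{x_u},\qquad W_n=\mu_n(\X),
\qquad W=\lim_{n\to\infty}W_n.
\]
The limit exists since $\E(\mu_{n+1}|\mathcal F_n)=\mu_nQ$. Up to and
including Theorem~\ref{tdisc}, we assume that $Q$ satisfies
(\ref{minor}) and that, for some $C$ and $l$,
\begin{equation}\label{init}
\E W_0<\infty,\qquad\E\mu_1\leq C\nu Q^l.
\end{equation}
By (\ref{split}), $\E\mu_k\leq C\pi$ for all $k\geq1$. Non-negative
functions are allowed to take the value $+\infty$, and $o(1)$ stands
for a sequence that tends to zero almost surely.

\begin{lemma}\label{lsq}
Let $\mathcal G_k$, $k\geq1$, be a filtration. Let $I_k\subseteq N_k$
be sets which, together with the types of their members, are
$\mathcal G_k$-measurable. To each $u\in I_k$ attach a non-negative
$\mathcal G_{k+1}$-measurable sequence $\chi_u(j)$, $j\geq0$. Suppose
that, given $\mathcal G_k$, these sequences are independent and the law
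of $\chi_u$ depends only on the type $y=x_u$; denote the corresponding
expectation by $\E_y$. Suppose that, for some measure $\alpha$ and all
$k$,
\[
\E\sum_{u\in I_k}\rho^{-k}h(x_u)\delta_{x_u}\leq\alpha,\qquad
\int\frac1{h(y)}\sum_{j\geq0}\E_y\chi(j)\,\alpha(dy)<\infty.
\]
Then
\[
\sum_{k=1}^n\rho^{-k}\sum_{u\in I_k}
\Big(\chi_u(n-k)-\E_{x_u}\min(\chi(n-k),\rho^k)\Big)=o(1).
\]
\end{lemma}
\begin{proof}
For $z\geq0$, summing separately over $\rho^k\leq z$ and $\rho^k>z$
gives
\[
\sum_{k\geq1}\rho^k\min(1,\rho^{-2k}z^2)\leq\frac{2\rho}{\rho-1}z.
\]
Consequently,
\begin{equation}\label{sumsq}
\begin{split}
\E\sum_{k\geq1}\sum_{j\geq0}\sum_{u\in I_k}&\min(1,\rho^{-2k}\chi_u(j)^2)\\
&\leq\int\sum_{j\geq0}\E_y\sum_{k\geq1}\rho^k\min(1,\rho^{-2k}\chi(j)^2)
\frac{\alpha(dy)}{h(y)}<\infty.
\end{split}
\end{equation}
In particular, almost surely $\chi_u(j)>\rho^k$ for only finitely many
triples $(k,j,u)$. So for all large $n$ the sum in the lemma equals
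$\sum_{k=1}^nD_{k,n-k}$, where
\[
D_{k,j}=\rho^{-k}\sum_{u\in I_k}
\Big(\min(\chi_u(j),\rho^k)-\E_{x_u}\min(\chi(j),\rho^k)\Big).
\]
By conditional independence and (\ref{sumsq}),
$\sum_{k,j}\E D_{k,j}^2<\infty$. The variable $D_{k,j}$ is
$\mathcal G_{k+1}$-measurable and $\E(D_{k,j}|\mathcal G_k)=0$, so
variables with different $k$ are orthogonal. Therefore
\[
\sum_{n\geq1}\E\Big(\sum_{k=1}^nD_{k,n-k}\Big)^2=\sum_{k,j}\E D_{k,j}^2<\infty,
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{lmax}
If $g\geq0$ and $\pi(g)<\infty$, then
$\limsup_{n\to\infty}\mu_n(g)\leq W\pi(g)$ almost surely.
\end{lemma}
\begin{proof}
Let $r(y,z)\in[0,1]$ be a jointly measurable density of $s(y)\nu(dz)$
with respect to $Q(y,dz)$. Mark each child of type $z$ of a parent of
type $y$ with probability $r(y,z)$, independently, and include the
marks in the life of the parent. If only the marked children are
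counted in the definition of $Q$, we get the kernel $s(y)\nu$. The
unmarked ones give $R$.

Let $I_k$ be the set of marked particles in $N_k$, and $\mu_k^*$ their
contribution to $\mu_k$. Then
\[
\E\mu_k^*=\E\mu_{k-1}(s)\,\nu\leq(\E W_0)\nu.
\]
If $u$ is marked or is the initial particle $\varnothing$, the {\it
clan} founded by $u$ consists of $u$, its unmarked children, their
unmarked children, and so on. Every particle belongs to exactly one
clan. For a founder $u\in N_k$ put
\[
\chi_u(j)=\rho^{-j}\sum_wh(x_w)g(x_w),
\]
where $w$ runs over the members of its clan in $N_{k+j}$. Then
$\E_y\chi(j)=h(y)R^jg(y)$, and
\[
\mu_n(g)=\chi_\varnothing(n)+\sum_{k=1}^n\rho^{-k}\sum_{u\in I_k}\chi_u(n-k).
\]
By (\ref{init}) and (\ref{split}),
\[
\sum_{n\geq1}\E\chi_\varnothing(n)\leq\sum_{n\geq1}\E\mu_1(R^{n-1}g)
\leq C(l+1)\pi(g).
\]
Hence $\chi_\varnothing(n)=o(1)$, and likewise
$\mu_1^*(R^{n-1}g)=o(1)$.

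Let $\mathcal G_k$ be generated by the initial type and the lives of
all the members of the clans founded before generation $k$. It contains
$\mathcal F_k$. The additional information concerns only the subtrees
rooted at unmarked particles of $N_k$. So, given $\mathcal G_k$, the
subtrees rooted in $I_k$ are independent and have their original laws.
The sequences $\chi_u$, $u\in I_k$, are $\mathcal G_{k+1}$-measurable.
Lemma~\ref{lsq} applies with $\alpha=(\E W_0)\nu$, since
$\sum_j\nu R^jg=\pi(g)<\infty$. Removing the truncation only increases
the expectations, and we obtain
\begin{equation}\label{stepone}
\mu_n(g)\leq\sum_{k=2}^n\mu_k^*(R^{n-k}g)+o(1).
\end{equation}

Now apply Lemma~\ref{lsq} again, this time to the sets $N_k$, the
filtration $\mathcal F_k$, the measure $\alpha=C\pi$ and the sequences
\[
\chi'_u(j)=\rho^{-1}\sum_wh(x_w)R^jg(x_w),
\]
where $w$ runs over the marked children of $u$. Here
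$\E_y\chi'(j)=h(y)s(y)\nu R^jg$, so the integral in that lemma equals
$C\pi(s)\pi(g)<\infty$. Since
$\rho^{-k}\sum_{u\in N_k}\chi'_u(j)=\mu_{k+1}^*(R^jg)$, the bound
(\ref{stepone}) yields
\[
\mu_n(g)\leq\sum_{k=1}^{n-1}\mu_k(s)\,\nu R^{n-1-k}g+o(1)
\leq\sum_{j=0}^{n-2}W_{n-1-j}\,\nu R^jg+o(1).
\]
The last sum tends to $W\pi(g)$ by dominated convergence.
\end{proof}

A {\it characteristic} is a non-negative measurable function $Y$ of the
type and the life of a particle. We write $Y_u=Y(x_u,\omega_u)$ and
$g_Y(y)=\E_yY/h(y)$.

\begin{lemma}\label{lchar}
If $\pi(g_Y)<\infty$, then
$\rho^{-n}\sum_{u\in N_n}Y_u=\mu_n(g_Y)+o(1)$.
\end{lemma}
\begin{proof}
Let $\ell_T(y)=\E_y(Y-T)^+/h(y)$. Apply Lemma~\ref{lsq} to $N_k$,
$\mathcal F_k$ and $\alpha=C\pi$, with $\chi_u(0)=Y_u$ and
$\chi_u(j)=0$ for $j\geq1$. This gives
\[
\rho^{-n}\sum_{u\in N_n}Y_u=\mu_n(g_Y)-\mu_n(\ell_{\rho^n})+o(1).
\]
By Lemma~\ref{lmax}, $\limsup_n\mu_n(\ell_{\rho^n})\leq W\pi(\ell_T)$
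for every $T$. Finally, $\pi(\ell_T)\to0$ as $T\to\infty$ by dominated
convergence.
\end{proof}

\begin{theorem}\label{tdisc}
Let $Y$ be a characteristic with $\pi(g_Y)<\infty$. Then almost surely
\[
\lim_{n\to\infty}\rho^{-n}\sum_{u\in N_n}Y_u=
\begin{cases}
W\pi(g_Y)/\pi(\X)&\text{if }\pi(s)=1\text{ and }\pi(\X)<\infty,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lchar}, we need to find the limit of $\mu_n(g)$ for
$g\geq0$ with $\pi(g)<\infty$. Let $z_n=\mu_n(s)$. This sequence is
almost surely bounded, since $z_n\leq W_n$. Apply Lemma~\ref{lchar} to
the characteristic equal to the sum of $\rho^{-1}hg$ over the children.
We get
\[
\mu_{n+1}(g)=\mu_n(Qg)+o(1)=z_n\nu(g)+\mu_n(Rg)+o(1).
\]
The same holds for $Rg,R^2g,\dots$ in place of $g$. So for each fixed
$J$,
\[
\mu_n(g)=\sum_{j<J}z_{n-1-j}\,\nu R^jg+\mu_{n-J}(R^Jg)+o(1).
\]
By Lemma~\ref{lmax}, the upper limit of the middle term is at most
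$W\sum_{j\geq J}\nu R^jg$, which tends to zero as $J\to\infty$.
Therefore
\begin{equation}\label{renew}
\mu_n(g)=\sum_{j=0}^{n-1}z_{n-1-j}\,\nu R^jg+o(1).
\end{equation}
For $g=s$ this reads
\[
z_n=\sum_{j=1}^np_jz_{n-j}+o(1),\qquad p_j=\nu R^{j-1}s,
\]
where $p_1>0$ and $\sum_jp_j=\pi(s)$.

If $\pi(s)<1$, then $\limsup z_n\leq\pi(s)\limsup z_n$. Hence
$z_n\to0$, and $\mu_n(g)\to0$ by (\ref{renew}).

Let $\pi(s)=1$. Each sequence of indices tending to infinity has a
subsequence along which $z_{n+i}$ converges, say to $z_i^*$, for every
$i\in\mathbb Z$. The limit is bounded and satisfies
$z_i^*=\sum_jp_jz_{i-j}^*$. Since $p_1>0$, it is constant by the
Choquet--Deny theorem. Thus $z_{n+1}-z_n\to0$, and (\ref{renew})
becomes
\begin{equation}\label{prop}
\mu_n(g)=z_n\pi(g)+o(1).
\end{equation}
If $\pi(\X)<\infty$, then taking $g=1$ shows that $z_n\to W/\pi(\X)$,
as required.

Suppose that $\pi(\X)=\infty$, and let $w=1-\sum_jR^js\geq0$. Since
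$R1\leq1-s$, we have $Rw\leq w$. Also $\nu(w)=1-\pi(s)=0$, and so
$\pi(w)=0$. The functions $g_J=\sum_{j<J}R^js\leq1$ therefore satisfy
$\pi(g_J)\uparrow\infty$, while $\pi(g_J)\leq J$. By (\ref{prop}),
$\limsup z_n\leq W/\pi(g_J)$ for every $J$. Hence $z_n\to0$ and
$\mu_n(g)\to0$.
\end{proof}

In the next statement (\ref{minor}) and (\ref{init}) are not assumed.

\begin{theorem}\label{tharris}
Let $Q$ be an aperiodic Harris recurrent Markov kernel with invariant
measure $\Pi$, and let $g\in L^1(\Pi)$. For $\Pi$-almost every initial
type, $\mu_n(g)\to W\Pi(g)/\Pi(\X)$ almost surely, where $1/\infty=0$.
\end{theorem}
\begin{proof}
We may take $g\geq0$. We use the following facts from \cite[Chapters 5,
9, 10]{MT}. For some $m$, the kernel $Q^m$ satisfies (\ref{minor}) with
$s=c1_V$ and $\Pi(V)>0$. This kernel is Harris recurrent, and its
$\sigma$-finite invariant measures are the multiples of $\Pi$.

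Define $R$ and $\pi$ using $Q^m$. The chain visits $V$ infinitely
often, and regenerates with probability $c$ after each visit. So
$\sum_jR^js=1$. It follows that $\pi(s)=1$ and that $\pi$ is
$\sigma$-finite and invariant, hence a multiple of $\Pi$.

Observe the process at the multiples of $m$, letting a life consist of
$m$ generations of descendants. If the law of the initial type is
proportional to $\min(1,1/h)\,\nu Q^{ml}$ for some $l\geq0$, then
(\ref{init}) holds. For $0\leq r<m$ apply Theorem~\ref{tdisc} to the
sum $Y$ of $\rho^{-r}hg$ over the descendants $r$ generations later.
Since $g_Y=Q^rg$ and $\Pi(Q^rg)=\Pi(g)$, the sequence $\mu_{mn+r}(g)$
has the stated limit. The claim thus holds for almost every initial
type with respect to $\sum_l\nu Q^{ml}$, and this measure dominates
$\pi$.
\end{proof}

\noindent{\bf Remark.} Let $\X$ be countable, and let $Q$ be
irreducible, aperiodic and positive recurrent, with $\Pi(\X)=1$. Then
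the theorem applies to every initial type. By Scheff\'e's lemma,
$\mu_n\to W\Pi$ in total variation almost surely. This is the statement
left open in \cite{AD}.

\section{The super-critical case}\label{ssuper}

We return to the branching diffusion. Fix $\delta>0$, and let $N_n$ be
the set of particles present at time $n\delta$. The type of such a
particle is its position. Its life is the history, over the next
$\delta$ units of time, of the population that it generates. Take
$\rho=e^{\lambda_0\delta}$ and $h=\psi$, so that $Q=Q_\delta$. By
Lemma~\ref{lsemi}, conditions (\ref{minor}) and (\ref{init}) hold for
every starting point. By the same lemma and our convention on $\tpsi$,
Theorem~\ref{tdisc} says that
\begin{equation}\label{lattice}
\lim_{n\to\infty}\rho^{-n}\sum_{u\in N_n}Y_u=W\int_D(\E_yY)\,\tpsi(y)dy
\end{equation}
almost surely, whenever $\pi(g_Y)<\infty$.

\begin{theorem}\label{tmain}
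Let $v\geq0$ be locally bounded, $0<\lambda_0<\infty$ and $x\in D$.
Then $\PP_x$-almost surely
\[
\lim_{t\to\infty}e^{-\lambda_0t}n_t(U)=W\int_U\tpsi(y)dy
\]
for all Borel sets $U$ that are relatively compact in $D$ and whose
boundaries have Lebesgue measure zero. In particular,
$e^{-\lambda_0t}X_t\to W\tpsi(y)dy$ vaguely.
\end{theorem}
\begin{proof}
Let $K\subset O$, where $K$ is compact and $O$ is open and relatively
compact in $D$. The coefficients of $A$ are bounded in $O$, so
\[
c_\delta:=\inf_{y\in K}\PP_y(B_t\in O\text{ for all }t\leq\delta)\to1
\quad\text{as }\delta\downarrow0.
\]
Let $Y^-$ be the indicator of the event that the particle starts in $K$
and stays in $O$ for time $\delta$. Let $Y^+$ be the number of
particles in the population it generates, itself included, that visit
$K$ during this time. For $n\delta\leq t\leq(n+1)\delta$,
\[
n_t(O)\geq\sum_{u\in N_n}Y_u^-,\qquad n_t(K)\leq\sum_{u\in N_n}Y_u^+.
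\]
We have $c_\delta1_K(y)\leq\E_yY^-\leq1_K(y)$. Next, apply the strong
Markov property to the motion of one particle at its first visit to
$K$. Given that this visit occurs by time $\delta$, the particle is in
$O$ at time $\delta$ with probability at least $c_\delta$. Summing over
the particles, we get $\E_yY^+\leq c_\delta^{-1}P_\delta1_O(y)$, that
is,
\[
g_{Y^+}\leq c_\delta^{-1}\rho\,Q(1_O/\psi).
\]
Since $\pi Q\leq\pi$ and $\pi$ is finite on compact sets,
(\ref{lattice}) applies to both characteristics. It gives
\[
\liminf_{t\to\infty}e^{-\lambda_0t}n_t(O)\geq\frac{c_\delta}{\rho}W\int_K\tpsi,
\qquad
\limsup_{t\to\infty}e^{-\lambda_0t}n_t(K)\leq\frac{\rho}{c_\delta}W\int_O\tpsi.
\]
Letting $\delta\downarrow0$ along a sequence removes the factors
$c_\delta$ and $\rho$. The resulting inequalities hold almost surely
for all the pairs $K\subset O$ in which both sets are finite unions of
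rational cubes. Use the first one with $O$ inside $U$ and $K$ nearly
exhausting the interior of $U$. Use the second with
$K\supset\overline U$ and $O$ shrinking to $\overline U$.
\end{proof}

\section{The product-critical case}

Let $S$ be the event of local survival: some compact subset of $D$
contains a particle at infinitely many integer times. Call an event
{\it hereditary} if it occurs for the whole population whenever it
occurs for the population generated by a particle present at an integer
time, with time counted from that moment. The first lemma does not
require product-criticality.

\begin{lemma}\label{lher}
Let $H$ be hereditary, and let $\PP_y(H)>0$ for all $y$ in a set of
positive measure. Then $H$ occurs almost surely on $S$.
\end{lemma}
\begin{proof}
We have $\PP_y(H)\geq\E_y[\PP_{B_1}(H);\,1<\zeta]$. The transition
density of $B$ is positive and continuous, so $\PP_y(H)$ is bounded
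away from zero on compact sets. Thus on $S$ the conditional probability
of $H$, given the history up to time $n$, does not tend to zero. By
L\'evy's zero-one law it tends to $1_H$.
\end{proof}

For the rest of the section $L$ is product-critical. Put
\[
\I=\int_0^\infty e^{-\lambda_0t}v(\eta_t)\psi(\eta_t)dt.
\]

\begin{lemma}\label{lint}
The probability $\widehat\PP_x(\I<\infty)$ does not depend on $x$ and
equals zero or one. It equals one if $\int_Dv\psi\tpsi<\infty$.
\end{lemma}
\begin{proof}
Denote this probability by $\phi(x)$. The event $\{\I<\infty\}$ is
invariant under time shifts, so $Q_1\phi=\phi$. Being the only
invariant probability measure of $Q_1$, $\Pi$ is ergodic. Hence $\phi$
is constant $\Pi$-almost everywhere, and then everywhere, since
$Q_1(x,\cdot)\leq C\Pi$. The constant is zero or one because
$\phi(\eta_n)\to1_{\{\I<\infty\}}$.

Now suppose that $\Pi(v)<\infty$, and let $\eta$ be stationary.
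Consider the stationary sequences
\[
\kappa_n=\int_n^{n+1}v(\eta_t)dt,\quad
\alpha_n=\frac{e^{-\kappa_n}\psi(\eta_n)}{\psi(\eta_{n+1})},\quad
\beta_n=\frac{e^{-\kappa_n}}{\psi(\eta_{n+1})}\int_n^{n+1}v(\eta_t)\psi(\eta_t)dt.
\]
By (\ref{girs}),
\[
\widehat\E_y\Big[\frac1{\psi(\eta_t)}\exp\Big(-\int_0^tv(\eta_r)dr\Big)\Big]
\leq\frac1{\psi(y)}.
\]
With the Markov property, this gives $\widehat\E\alpha_n\leq1$ and
$\widehat\E\beta_n\leq\widehat\E\kappa_n=\Pi(v)$. In particular,
$\kappa_n=o(n)$ and $\beta_n=o(n)$ almost surely. Moreover,
\[
\ln\psi(\eta_n)-\ln\psi(\eta_{n+1})=\kappa_n+\ln\alpha_n
\]
has an integrable positive part. By the ergodic theorem,
$n^{-1}\ln\psi(\eta_n)$ has an almost sure limit in $(-\infty,\infty]$.
By stationarity it tends to zero in probability, so the limit is zero.
Therefore
\[
\int_n^{n+1}v(\eta_t)\psi(\eta_t)dt=\beta_ne^{\kappa_n}\psi(\eta_{n+1})\leq e^{o(n)},
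\]
and $\I<\infty$ since $\lambda_0>0$.
\end{proof}

\begin{theorem}\label{tcrit}
Let $L$ be product-critical and $x\in D$. If $\I=\infty$ almost surely,
then $W=0$ almost surely. If $\I<\infty$ almost surely, then
$\E_xW=\psi(x)$ and the events $\{W>0\}$ and $S$ coincide almost
surely. The second case takes place whenever
$\int_Dv\psi\tpsi<\infty$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lkpp} and (\ref{girs}), for $0\leq f\leq\min(1,C\psi)$,
\begin{equation}\label{kpp}
G_Tf(x)=e^{\lambda_0T}\psi(x)\,\widehat\E_x\Big[\frac{f(\eta_T)}{\psi(\eta_T)}
\exp\Big(-\int_0^Tv(\eta_t)G_{T-t}f(\eta_t)dt\Big)\Big].
\end{equation}

Let $\I<\infty$ almost surely. Take $\theta>0$ and
$f=1-\exp(-\theta e^{-\lambda_0T}\psi)$. The left hand side of
(\ref{kpp}) is $1-\E_xe^{-\theta W_T}$. Since
$G_{T-t}f\leq P_{T-t}f\leq\theta e^{-\lambda_0t}\psi$, the exponential
on the right is at least $e^{-\theta\I}$. The laws of $\eta_T$,
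$T\geq1$, are bounded by $C\Pi$, so
$e^{\lambda_0T}f(\eta_T)/\psi(\eta_T)\to\theta$ in probability as
$T\to\infty$. Consequently
\[
\theta\,\E_xW\geq1-\E_xe^{-\theta W}\geq\theta\psi(x)\widehat\E_xe^{-\theta\I}.
\]
Letting $\theta\downarrow0$, we get $\E_xW\geq\psi(x)$, and Fatou's
lemma gives equality. The event $\{W>0\}$ is hereditary, so it contains
$S$ almost surely by Lemma~\ref{lher}. The opposite inclusion follows
from Theorem~\ref{tmain}.

Conversely, suppose that $\PP_x(W>0)>0$. For each $r>0$ we have
$W=e^{-\lambda_0r}\sum_iW^{(i)}$, where $W^{(i)}$ are the limits for
the populations generated by the particles present at time $r$. Indeed,
the difference between $W$ and a finite partial sum is non-negative. By
Fatou's lemma, its conditional expectation is at most the contribution
of the omitted particles to $W_r$, which can be made arbitrarily small.

Hence the function $u(t,y)=1-\E_y\exp(-e^{-\lambda_0t}W)$ satisfies
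$u(t,\cdot)=G_ru(t+r,\cdot)$. Put
$w(t,y)=e^{\lambda_0t}u(t,y)/\psi(y)\in[0,1]$. By (\ref{kpp}),
\[
M_t=w(t,\eta_t)\exp\Big(-\int_0^tw(r,\eta_r)e^{-\lambda_0r}v(\eta_r)\psi(\eta_r)dr\Big)
\]
is a bounded martingale, and $M_0>0$. Its right-continuous modification
has a limit $M_\infty$, which is positive with positive probability. By
Fubini's theorem, the modification almost surely agrees with $M_t$ for
almost all $t$. Both factors in $M_t$ are at most one. So on
$\{M_\infty>0\}$ both exceed $M_\infty/2$ for almost all large $t$. The
integral in the exponent then converges, and $w(t,\eta_t)$ is bounded
away from zero for almost all large $t$. Thus $\I<\infty$ with positive
probability. The remaining assertion is contained in Lemma~\ref{lint}.
\end{proof}

\begin{theorem}\label{tunb}
Let $L$ be product-critical and $x\in D$.

(1) For each Borel set $U$ with $\int_U\tpsi<\infty$, (\ref{main})
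holds almost surely along each lattice $\delta\mathbb N$, and in
probability as $t\to\infty$. It holds in $L^1$ if $\I<\infty$ almost
surely.

(2) If the particles are never removed and $\int_D\tpsi<\infty$, then
almost surely (\ref{main}) holds for all Borel $U\subseteq D$ whose
boundaries in $D$ have measure zero.
\end{theorem}
\begin{proof}
The statement about lattices is (\ref{lattice}) with $Y_u=1_U(x_u)$.
For a continuous $f$ with compact support and $t\geq1$,
Lemma~\ref{lsemi} gives
\[
\E_xe^{-\lambda_0t}X_t(|f-1_U|)\leq C\int_D|f-1_U|\tpsi,
\]
and the right hand side can be made arbitrarily small. So convergence
in probability follows from Theorem~\ref{tmain}. If $\E_xW=\psi(x)$,
the martingale $W_t$ is uniformly integrable. Since
$e^{-\lambda_0t}|X_t(f)|\leq CW_t$, the convergence then holds in
$L^1$.

In (2), $n_t(D)$ is non-decreasing. Applying (1) with $U=D$ and letting
$\delta\downarrow0$, we see that
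$e^{-\lambda_0t}n_t(D)\to W\int_D\tpsi$ almost surely. Vague
convergence together with convergence of the total masses implies weak
convergence.
\end{proof}

\noindent{\bf Remark 1.} In the setting of \cite{K}, $\lambda_0$ is an
eigenvalue and $\psi$ decays exponentially. So both parts apply, and
part (1) contains Theorem~4.4 of \cite{K}.

\medskip
\noindent{\bf Remark 2.} The condition on the boundary cannot be
dropped from the almost sure statements, even in that setting. Let
$U=U_1\times\R^{d-1}$, where $U_1$ is an open dense subset of $\R$ of
small measure. Between two branchings, the times at which a given
particle lies in $U$ form an open dense set. There are finitely many
particles, so $n_t(U)=n_t(\R^d)$ for arbitrarily large $t$.

\section{The case of a bounded potential}\label{sbdd}

Here $L=\frac12\Delta+v$ in $\R^d$, where $v\geq0$ is bounded and
$\lambda_0>0$. The operator need not be product-critical. If $T_t$ is
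the heat semigroup, then
\begin{equation}\label{gauss}
T_t\leq P_t\leq e^{t\sup v}T_t,\qquad
T_t\leq(t'/t)^{d/2}T_{t'}\quad\text{for }0<t\leq t'.
\end{equation}
The semigroup $P_t$ is strongly continuous on the space $C_0$ of
continuous functions that vanish at infinity. Write
$\overline P_t=e^{-\lambda_0t}P_t$ and
$\overline X_t=e^{-\lambda_0t}X_t$. In the next three lemmas,
$\delta>0$, and $f\geq0$ is continuous, compactly supported and not
identically zero.

\begin{lemma}\label{lgrow}
Almost surely on $S$,
$\liminf_{t\to\infty}t^{-1}\ln\overline X_t(f)\geq0$.
\end{lemma}
\begin{proof}
Let $D'$ be a ball containing the support of $f$, and $\lambda'$ the
principal Dirichlet eigenvalue of $L$ in $D'$. As the ball grows,
$\lambda'\uparrow\lambda_0$; take it so large that $\lambda'>0$. The
operator in $D'$ is product-critical. Apply Theorems~\ref{tmain}
and~\ref{tcrit} to the process killed on leaving $D'$. They show that
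the hereditary event $\{\liminf_te^{-\lambda't}X_t(f)>0\}$ has positive
probability for all starting points in $D'$. It remains to use
Lemma~\ref{lher} and let $\lambda'\uparrow\lambda_0$.
\end{proof}

\begin{lemma}\label{lfluct}
Almost surely, for all large $T\in\delta\mathbb N$,
\[
\sup_{T/4\leq t\leq T}|\overline X_t(\overline P_{T-t}f)-\overline X_T(f)|
\leq e^{-\lambda_0T/10}.
\]
\end{lemma}
\begin{proof}
The process $M_t=\overline X_t(\overline P_{T-t}f)$, $t\leq T$, is a
right-continuous martingale. The norm of $P_t$ in $L^2$ is
$e^{\lambda_0t}$. Writing $P_t=P_{1/2}P_{t-1}P_{1/2}$ and using
(\ref{gauss}), we get $\|P_t\|_{L^1\to L^\infty}\leq Ce^{\lambda_0t}$
for $t\geq1$. By the branching property at time $r\geq1$ and
(\ref{mom2}),
\[
\E_x(M_T-M_r)^2\leq e^{-2\lambda_0T}\Big(P_T(f^2)(x)
+2\int_r^TP_t\big(v(P_{T-t}f)^2\big)(x)dt\Big)\leq Ce^{-\lambda_0r}.
\]
Take $r=T/4$ and apply Doob's inequality and the Borel--Cantelli lemma.
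\end{proof}

\begin{lemma}\label{lratio}
Almost surely on $S$,
$\overline X_{(n-1)\delta}(f)/\overline X_{n\delta}(f)\to1$ as
$n\to\infty$.
\end{lemma}
\begin{proof}
Let $Q=Q_\delta$. By (\ref{gauss}), $Q^2\geq\theta Q$ for some
$\theta\in(0,1)$. The kernel $\widetilde Q=(Q^2-\theta Q)/(1-\theta)$
commutes with $Q$. It is sub-Markov, since $Q^21\leq Q1\leq1$. With
$b_{k,j}=\binom kj\theta^j(1-\theta)^{k-j}$, the binomial formula gives
\[
Q^{2k}=\sum_{j=0}^kb_{k,j}Q^j\widetilde Q^{k-j},\qquad
Q^{2k-1}=Q\,Q^{2(k-1)}=\sum_{j=0}^k\frac j{\theta k}b_{k,j}Q^j\widetilde Q^{k-j}.
\]
Fix $\varepsilon>0$. The sum of $b_{k,j}$ over
$|j-\theta k|>\varepsilon\theta k$ is exponentially small in $k$.
Applying both identities to the bounded function $f/\psi$, we obtain
\[
|\overline P_{(2k-1)\delta}f-\overline P_{2k\delta}f|
\leq\varepsilon\overline P_{2k\delta}f+Ce^{-ck}\psi.
\]
Take $k=\lfloor n/4\rfloor$ and integrate this against
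$\overline X_{(n-2k)\delta}$. The sequence $W_{n\delta}$ is almost
surely bounded, so Lemma~\ref{lfluct} gives
\[
|\overline X_{(n-1)\delta}(f)-\overline X_{n\delta}(f)|
\leq\varepsilon\overline X_{n\delta}(f)+O(e^{-cn}).
\]
By Lemma~\ref{lgrow}, the last term is $o(\overline X_{n\delta}(f))$ on
$S$.
\end{proof}

\begin{theorem}\label{tprof}
Let $V$ be a ball. Almost surely on $S$, each sequence of times tending
to infinity has a subsequence along which $X_t/n_t(V)$ converges
vaguely to $\varphi(y)dy$, where $\varphi$ is a positive solution of
$L\varphi=\lambda_0\varphi$. In particular, if all such solutions are
multiples of $\psi$, then almost surely on $S$
\[
\lim_{t\to\infty}\frac{n_t(U)}{n_t(V)}=\frac{\int_U\psi(y)dy}{\int_V\psi(y)dy}
\]
for all bounded Borel $U$ with boundary of measure zero.
\end{theorem}
\begin{proof}
Choose a countable family $\mathcal D$ of functions $f$ as above that
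determines Radon measures, and fix $f_0\in\mathcal D$. We work at a
point of $S$ where the three lemmas hold for all $f\in\mathcal D$ and
all $\delta=2^{-i}$, $i\geq0$.

Let $F=\overline P_3f_0$. By (\ref{gauss}), $\overline P_rf/F$ tends to
zero at infinity uniformly in $r\in[0,2]$. Therefore
$r\mapsto\overline P_rf/F$ is a continuous map from $[0,2]$ to $C_0$.
Put
\[
a_t=\overline X_{\lceil t\rceil}(f_0),\qquad m_t=\overline X_t/a_t,\qquad
\tau_t=\lceil t\rceil-t.
\]
By Lemma~\ref{lgrow}, the errors in Lemma~\ref{lfluct} with $T=t+O(1)$
are $o(a_t)$. By (\ref{gauss}), $F\leq C\overline P_{3+\tau_t}f_0$.
Hence, using Lemma~\ref{lratio},
\[
m_t(F)\leq C\,\overline X_{\lceil t\rceil+3}(f_0)/a_t+o(1)=C+o(1).
\]
We can thus pass to a subsequence along which $\tau_t\to\tau$ and the
measures $Fm_t$ converge to some $Fm$ as functionals on $C_0$. For a
dyadic rational $q$ with $0<\tau+q<2$ and $f\in\mathcal D$, along this
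subsequence
\[
\overline X_{\lceil t\rceil+q}(f)/a_t=m_t(\overline P_{\tau_t+q}f)+o(1)
\to m(\overline P_{\tau+q}f).
\]
By Lemma~\ref{lratio}, the limit does not depend on $q$, and it equals
one for $f=f_0$. By continuity in $r$, we conclude that $m(f_0)=1$ and
$m\overline P_r=m$ for all $r\in[0,2]$.

By (\ref{gauss}), $m$ has a density $\varphi$ that is locally bounded
away from zero. For a smooth compactly supported $g$,
\[
0=m(\overline P_1g-g)=\int_0^1m\big(\overline P_r(L-\lambda_0)g\big)dr
=m\big((L-\lambda_0)g\big).
\]
So $L\varphi=\lambda_0\varphi$ in the sense of distributions, and
$\varphi\in W^{2,p}_{\rm loc}$ by elliptic regularity. Finally,
$X_t/n_t(V)=m_t/m_t(V)\to m/m(V)$.
\end{proof}

The positive solution is unique up to a factor if, for example,
$L-\lambda_0$ is critical or $v$ is periodic (see \cite[Chapters 4 and
8]{Pi}). In general the passage to a subsequence cannot be avoided.

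\begin{theorem}\label{tex}
There is a potential $v:\R\to\{0,1\}$ with $\lambda_0=1$ such that,
$\PP_0$-almost surely, $S$ occurs and the ratio
$r_t=n_t([0,1])/n_t([-1,0])$ satisfies
\[
\liminf_{t\to\infty}r_t\leq\tfrac12,\qquad\limsup_{t\to\infty}r_t\geq2.
\]
Thus no normalization, random or not, makes $X_t$ converge vaguely to a
non-zero measure with positive probability.
\end{theorem}
\begin{proof}
In dimension one, $S$ occurs almost surely by the recurrence of the
initial particle. We construct compactly supported potentials $v_j$
with values in $\{0,1\}$ that vanish on $[-1,1]$, starting from
$v_0=1_{[2,3]}$. The top of the spectrum of $\frac12\Delta+v_j$ is a
positive eigenvalue; let $\psi_j$ be its eigenfunction. By
Theorems~\ref{tmain} and~\ref{tcrit}, for the potential $v_j$ we have
almost surely
\[
r_t\to q_j:=\int_0^1\psi_j\Big/\int_{-1}^0\psi_j.
\]
We will arrange that $q_j>2$ for odd $j$ and $q_j<1/2$ for even
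$j\geq2$.

Given $v_j$, choose $t_j>j$ such that $r_{t_j}$ satisfies the same
inequality as $q_j$ with probability at least $1-2^{-j}$. (Nothing is
required for $j=0$.) Next choose $R_j$ so that $(-R_j,R_j)$ contains
the support of $v_j$ and, with probability at least $1-2^{-j}$,
contains all the particles up to time $t_j$.

For even $j$ let $v_{j+1}=v_j+1_{[R_j,R_j+\ell]}$. Its principal
eigenvalue $\lambda$ tends to one as $\ell\to\infty$. On
$(-\infty,R_j]$, the function $\psi_{j+1}$ is a multiple of the
solution $\phi_\lambda$ of $\phi''=2(\lambda-v_j)\phi$ that equals
$e^{\sqrt{2\lambda}y}$ near $-\infty$. Since $v_j\leq1$, the function
$\phi_1$ is positive, convex and increasing. On $[-1,1]$ it satisfies
$\phi_1''=2\phi_1$. Hence
\[
\phi_1(y+1)\geq\cosh(\sqrt2)\,\phi_1(y)>2\phi_1(y),\qquad-1\leq y\leq0.
\]
As $\phi_\lambda$ depends continuously on $\lambda$, we get $q_{j+1}>2$
for large $\ell$. For odd $j$ add the interval $[-R_j-\ell,-R_j]$
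instead, obtaining $q_{j+1}<1/2$. In both cases take $\ell\geq j$.

The potential $v=\lim v_j$ has $\lambda_0=1$ and coincides with $v_j$
on $(-R_j,R_j)$. So for this potential the inequality for $r_{t_j}$
fails with probability at most $2^{1-j}$, and the Borel--Cantelli lemma
applies. Finally, by Theorem~\ref{tprof}, a non-zero vague limit of
multiples of $X_t$ would have a positive density. This would force
$r_t$ to converge.
\end{proof}

\section{Appendix}

We use two standard properties of the kernels $Q_t$. Let $K\subset D$
be compact and $\delta>0$. First, $Q_\delta(x,dy)\geq c\,dy$ on $K$ for
$x\in K$. This follows from (\ref{mom1}), since $v\geq0$ and $B$ has a
positive continuous transition density. Second,
\begin{equation}\label{harnack}
Q_\delta(x,\cdot)\leq CQ_{2\delta}(y,\cdot),\qquad x,y\in K.
\end{equation}
Indeed, let $f\geq0$ be continuous with compact support. Then $P_tf$ is
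a non-negative weak solution of $\partial_tu=Lu$, and it is locally
bounded since $P_t\psi\leq e^{\lambda_0t}\psi$. The parabolic Harnack
inequality \cite{Ar} gives $P_\delta f(x)\leq CP_{2\delta}f(y)$ with
$C$ independent of $f$.

\begin{proof}[Proof of Lemma~\ref{lsemi}]
Let $\nu$ be the uniform distribution on a closed ball $V\subset D$,
and let $s=c1_V$ with a small $c$. The first property gives
(\ref{minor}). It also shows that $Qs$ is bounded away from zero on
compact sets. Since $\pi(Qs)\leq\pi(s)\leq1$, we obtain (2).
Integrating (\ref{harnack}) with respect to $\nu(dy)$ gives (1).

Let $\Pi'$ be an invariant probability measure of $Q$. Then
$\Pi'(s)=\Pi'(Qs)>0$. Iterating the identity $\Pi'=\Pi'(s)\nu+\Pi'R$,
we get
\[
\Pi'=\Pi'(s)\sum_{j<J}\nu R^j+\Pi'R^J.
\]
Thus $\Pi'\geq\Pi'(s)\pi$, and $\pi(D)<\infty$. Apply both sides to
$s$. Since $\Pi'(R^Js)\to0$ by (\ref{split}), we find that $\pi(s)=1$,
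and hence $\pi Q=\pi$. The non-negative invariant measure
$\Pi'-\Pi'(s)\pi$ integrates $s$ to zero, and therefore also the
positive function $Qs$. So it vanishes, and $\Pi'=\pi/\pi(D)$.

Conversely, let $\pi(s)=1$ and $\pi(D)<\infty$. For each $t$ the
measure $\pi Q_t$ is invariant for $Q$. Its total mass is
non-increasing in $t$ and equals $\pi(D)$ for $t\in\delta\mathbb N$,
hence for all $t$. By the uniqueness just proved, $\pi Q_t=\pi$, and
$L$ is product-critical.

In this case (1) and (\ref{split}) give $Q_\delta(x,\cdot)\leq C\Pi$,
and by invariance the same bound holds for all $t\geq\delta$.
Invariance also gives $Q_t1=1$ $\Pi$-almost everywhere. Therefore
$Q_t1(x)\geq Q_{t+\delta}1(x)=Q_\delta1(x)$ for every $\delta>0$. The
right hand side tends to one as $\delta\downarrow0$, so the lifetime of
$\eta$ is infinite.
\end{proof}

\end{document}
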